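\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Hankel Determinants for Powers of the Catalan Series]
{Hankel Determinants for Powers of the Catalan Series:\\
A Proof of the Wang--Xin Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 15A15, 11J70}
\keywords{Hankel determinants, Catalan numbers, continued fractions}

\begin{document}

\begin{abstract}
Let $C(x)=1+xC(x)^2$ be the generating function of the Catalan numbers, and
let $H_n(C^r)$ be the Hankel determinant of order $n$ of the coefficients of
$C(x)^r$. Wang and Xin evaluated these determinants for $r\le31$ and
conjectured that, for every $r$, they are polynomials on residue classes of
$n$, up to sign. We prove the conjecture and find the exact degree and the
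leading coefficient of each polynomial. For instance, if $r=2t+1$ and
$1\le j\le t$, then $(-1)^{tN}H_{rN+j}(C^r)$ is a polynomial in $N$ of degree
$$(j-1)(r-2j).$$
A periodic continued fraction reduces $H_n(C^r)$ to a determinant of bounded
order, whose leading term is a Hankel determinant for the tangent or the
cotangent. We obtain the same information for all forward shifts of the
sequence, and for the binomial coefficients $\binom{2l+r}{l}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\ge2$, and put $t=\lfloor r/2\rfloor$. Consider lattice paths
that start at the origin and use the steps $(1,1)$ and $(1,-1)$. Those that end
at $(2l+r-1,r-1)$ and stay weakly above the horizontal axis have the
generating function
$$C(x)^r=\sum_{l\ge0}\frac{r}{2l+r}\binom{2l+r}{l}x^l,
\qquad\text{where}\quad C(x)=1+xC(x)^2 .$$
The unrestricted paths that end at $(2l+r,r)$ have the generating function
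$$B_r(x)=\sum_{l\ge0}\binom{2l+r}{l}x^l=\frac{C(x)^r}{\sqrt{1-4x}} .$$

For a series $F=\sum_{l\ge0}a_lx^l$, with $a_l=0$ for $l<0$, write
$$H_n^s(F)=\det(a_{i+l+s})_{0\le i,l<n},\qquad H_n(F)=H^0_n(F).$$
The sequences $(H_n(C^r))_{n\ge0}$ quickly become complicated as $r$ grows:
\begin{itemize}
\item[-] $r=3$ gives $(1,1,0,-1,-1,0,1,1,0,\ldots)$;
\item[-] $r=4$ gives $(1,1,-2,-2,3,3,-4,-4,\ldots)$;
\item[-] $r=5$ gives $(1,1,-5,0,5,1,1,-10,0,10,\ldots)$;
\item[-] $r=7$ gives $(1,1,-14,-49,0,49,329,-1,-1,-315,\ldots)$.
\end{itemize}
Cigler \cite{Cigler18} conjectured closed forms for a few residue classes of
$n$. Wang and Xin \cite{WX} evaluated the whole sequence for each $r\le31$.
They conjectured that for every $r$ it consists, up to sign, of interlaced
polynomials of prescribed degrees, and they found similar behavior for $B_r$.

Our main results settle this conjecture and its analogue for $B_r$.

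\begin{proposition}\label{propodd}
Let $r=2t+1\ge3$. For $1\le j\le t$ there is a polynomial $P_j$ of degree
exactly $(j-1)(r-2j)$ such that
\begin{align*}
H_{rN+j}(C^r)&=(-1)^{tN}P_j(N)&&(N\ge0),\\
H_{rN+1-j}(C^r)&=(-1)^{tN}P_j(-N-1)&&(N\ge1).
\end{align*}
On the remaining residue class, $H_{rN+t+1}(C^r)=0$.
\end{proposition}

\begin{proposition}\label{propeven}
Let $r=2t\ge2$. For $1\le j\le t$ there is a polynomial $P_j$ such that
$$H_{tN+j}(C^r)=(-1)^{N\binom t2}P_j(N)\qquad(N\ge0).$$
For $j\le(t+1)/2$, both $P_j$ and $P_{t+1-j}$ have degree exactly
$(2j-1)(t-j)$.
\end{proposition}

\begin{proposition}\label{propbinom}
Let $r\ge2$ and $1\le j\le\lceil r/2\rceil$. Put $\varepsilon=1$ if $r$ is odd
and $\varepsilon=(-1)^t$ if $r$ is even. Then $\varepsilon^NH_{rN+j}(B_r)$ for
$N\ge0$, and $\varepsilon^NH_{rN+1-j}(B_r)$ for $N\ge1$, are polynomials in $N$
of degree exactly
$$\begin{cases}
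2(j-1)(t+1-j)+\max(j-1,\,t+1-j)&\text{if $r$ is odd},\\
(j-1)(r+1-2j)&\text{if $r$ is even}.
\end{cases}$$
\end{proposition}

The polynomials $P_j$ are given explicitly in \eqref{Podd} and \eqref{Peven}.
Since all the polynomials above are nonzero, for each $r$ only finitely many
of the determinants vanish, apart from the class singled out in
Proposition~\ref{propodd}.

In Section \ref{seccf} we reduce each determinant to one whose order does not
depend on $n$. We work with continued fractions whose partial quotients may
have degree greater than one. Their effect on Hankel determinants is described
by the quadratic transformation of Sulanke and Xin \cite{SX}, which builds on
Gessel and Xin \cite{GX}, and in general by Han \cite{Han}. Wang and Xin apply
that transformation to $C^r$ itself. This produces a shifted periodic
continued fraction, in the sense of \cite{WXZ}, which has to be found anew for
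each $r$. We first put $\lfloor(r-1)/2\rfloor$ zeros in front of the sequence.
The continued fraction then has period at most two for every $r$, and the
original determinants become shifted determinants of the new series.

The padded Catalan sequences belong to the family of path generating functions
of Cigler and Krattenthaler \cite{CK}, who evaluated the determinants with
shifts $0$ and $1$. Recent work on this family includes the evaluations of
Chern and Shi \cite{CS} and the quadratic recurrences of Yu \cite{Yu} and Sun
\cite{Sun}. Fulmek \cite{Fulmek} proved a reciprocity, conjectured by Cigler,
between forward and backward shifts of $C^r$; see also \cite{Cigler24}.
E\u{g}ecio\u{g}lu, Redmond and Ryavec \cite{ERR} treated $B_r$ for small $r$.
The idea of expressing a shifted Hankel determinant through the denominators
of a continued fraction goes back to Christoffel's formula; see \cite{Elouafi}
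for combinatorial applications. Han and Yang \cite{HY} study shifted
determinants by continued fractions when some Hankel determinants vanish. We
prove the formula that we need directly.

Polynomiality follows at once from the reduction, but the degrees require a
nonvanishing argument. In Section \ref{secdeg} we derive them from the partial
fraction expansions of the tangent and the cotangent, and we prove
Propositions \ref{propodd} and \ref{propeven}. In the last section we extend
these results to every shift $s\ge-\lfloor(r-1)/2\rfloor$, deduce Proposition
\ref{propbinom}, and work out examples, among them Cigler's closed forms.

\section{Employing periodic continued fractions}\label{seccf}

Throughout, $X=1/x$. For power series $U,V$ in $X$ and integers $p,q\ge0$, let
$[U,V]_{p,q}$ be the determinant of order $p+q$ whose rows list the
coefficients of $1,X,\dots,X^{p+q-1}$ in
$$U,\ XU,\ \dots,\ X^{p-1}U,\quad V,\ XV,\ \dots,\ X^{q-1}V.$$
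Empty determinants equal $1$. We will use the following rules, in which $E$ is
a power series and $c\ne0$ is a constant:
\begin{gather}
[U,V]_{p,q}=(-1)^{pq}[V,U]_{q,p},\qquad
[EU,EV]_{p,q}=E(0)^{p+q}[U,V]_{p,q},\label{rule1}\\
[U(cX),V(cX)]_{p,q}=c^{pq}[U,V]_{p,q},\label{rule2}\\
[U,XV]_{p,q}=\begin{cases}U(0)\,[U,V]_{p-1,q}&\text{if }p\ge1,\\
0&\text{if }p=0<q.\end{cases}\label{rule3}
\end{gather}
They follow, in turn, by permuting rows, by multiplying by a triangular
matrix, by scaling rows and columns, and by expanding along the first column.
If $U(0)\ne0$ and $V/U=\sum\tau_lX^l$, then taking $E=1/U$ gives
\begin{equation}\label{rule4}
[U,V]_{p,q}=U(0)^{p+q}\det(\tau_{p+l-i})_{0\le i,l<q},
\end{equation}
where $\tau_l=0$ for $l<0$.

Let $v=\pm1$, and let $A_1,A_2,\ldots$ be monic polynomials in $X$ of degrees
$d_1,d_2,\ldots\ge1$. Suppose that $g_1,g_2,\ldots$ are power series in $x$,
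without constant terms, such that
\begin{equation}\label{cf}
g_k=\frac1{A_k-vg_{k+1}}\qquad(k\ge1).
\end{equation}
Write $g_1=\sum_{l\ge0}\mu_lx^{l+1}$. Put $m_{-1}=m_0=0$ and
$m_k=d_1+\dots+d_k$. Define monic polynomials $Q_k$ of degree $m_k$, and signs
$\eta_k$, by
$$Q_{-1}=0,\quad Q_0=1,\quad Q_k=A_kQ_{k-1}-vQ_{k-2},\qquad
\eta_k=\prod_{i=1}^k(-1)^{\binom{d_i}2}v^{(i-1)d_i}.$$

\begin{lemma}\label{lemshift}
Let $n\ge1$ and $b,k\ge0$ satisfy
\begin{equation}\label{window}
m_{k-1}+m_k\le 2n+b\le m_k+m_{k+1}.
\end{equation}
Put $p=m_k-n$, $q=b-p$ and $D=\det(\mu_{i+l+b})_{0\le i,l<n}$. If $p<0$ or
$q<0$, then $D=0$. Otherwise
\begin{equation}\label{shift}
D=(-1)^{nb+\binom p2}\,v^{(k-1)p}\,\eta_k\,[Q_{k-1},Q_k]_{p,q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be the linear functional on polynomials with $L(X^l)=\mu_l$. Thus
$L(f)$ is the coefficient of $X^{-1}$ in $fg_1$. By \eqref{cf} we have
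$g_i=X^{-d_i}+\cdots$ and $A_ig_i-1=vg_ig_{i+1}$. Induction on $i$ shows that
$Q_ig_1$ differs from $v^ig_1\cdots g_{i+1}$ by a polynomial. Hence
\begin{equation}\label{orth}
L(Q_iX^l)=0\quad(0\le l<m_{i+1}-1),\qquad L(Q_iX^{m_{i+1}-1})=v^i .
\end{equation}
The polynomials $Q_{i-1}X^h$, for $1\le i\le k$ and $0\le h<d_i$, are monic of
degrees $0,\dots,m_k-1$. Pair them with $1,\dots,X^{m_k-1}$ by means of $L$.
By \eqref{orth} the resulting matrix is block triangular, and its $i$th
diagonal block is antitriangular with antidiagonal entries $v^{i-1}$. This
recovers the known evaluation \cite{SX,Han}
\begin{equation}\label{eta}
\det(\mu_{i+l})_{0\le i,l<m_k}=\eta_k .
\end{equation}

Now let $L'(f)=L(f\bmod Q_k)$. By \eqref{orth}, $L'$ agrees with $L$ on
polynomials of degree at most $m_k+m_{k+1}-2$. So the right inequality in
\eqref{window} gives $D=\det(L'(X^{i+l+b}))$.

If $p<0$, then $D=0$ because the bilinear form $L'(fh)$ has rank at most
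$m_k<n$. This includes the case $k=0$. If $q<0$, then $n+b<m_k$, and
\eqref{window} forces $m_{k-1}<n$. By \eqref{orth}, the coefficients of
$Q_{k-1}$ then give a linear relation among the rows of the Hankel matrix, so
again $D=0$.

Suppose that $p,q\ge0$. Consider the $m_k=n+p$ polynomials
\begin{equation}\label{rows}
X^b,\dots,X^{b+n-1},\quad Q_{k-1},\dots,X^{p-1}Q_{k-1}.
\end{equation}
Let $G$ be the matrix that pairs them with $1,\dots,X^{m_k-1}$ by means of
$L'$. We evaluate $\det G$ in two ways.

By \eqref{orth}, the last $p$ rows of $G$ vanish in the first $n$ columns. In
the last $p$ columns they form an antitriangular block with antidiagonal
entries $v^{k-1}$. Therefore
$$\det G=(-1)^{\binom p2}v^{(k-1)p}D.$$

On the other hand, \eqref{eta} gives $\det G=\eta_k\det R$, where the rows of
$R$ are the coefficient vectors of the remainders of \eqref{rows} modulo
$Q_k$. By the left inequality in \eqref{window}, the polynomials \eqref{rows}
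have degree less than $n+b=m_k+q$. Their reduction modulo $Q_k$ therefore uses
only $Q_k,\dots,X^{q-1}Q_k$, which are monic of degrees $m_k,\dots,n+b-1$. It
follows that $\det R$ is the determinant of order $n+b$ formed by the
coefficients of \eqref{rows} followed by those of $Q_k,\dots,X^{q-1}Q_k$.
Expanding along the first $n$ rows, we get
$\det R=(-1)^{nb}[Q_{k-1},Q_k]_{p,q}$. Comparing the two values of $\det G$
proves \eqref{shift}.
\end{proof}

We now apply the lemma to $F=C^r$ and $F=B_r$. Put
$$\nu=\lfloor(r-1)/2\rfloor,\qquad g_1=x^{\nu+1}F .$$
Then $H_n^s(F)$ is the determinant $D$ with $b=s+\nu$.

Let $w=x^{1/2}C(x)$, $y=w^{-1}+w$ and $\sigma=w^{-1}-w$. The equation
$C=1+xC^2$ gives
$$y=x^{-1/2},\qquad X=y^2,\qquad C=wy,\qquad\sqrt{1-4x}=\sigma/y .$$
Hence $g_1=w^r/\lambda$, with $\lambda$ as in the following table, which also
fixes $v$.
$$\begin{array}{c|cccc}
F&C^r,\ r\text{ even}&C^r,\ r\text{ odd}&B_r,\ r\text{ odd}&B_r,\ r\text{ even}\\
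\hline
\lambda&1&y&\sigma&\sigma/y\\
v&1&1&-1&-1
\end{array}$$
Put $\gamma=w^{-r}+vw^r$, so that $w^r=1/(\gamma-vw^r)$. Then \eqref{cf} holds
with
$$(g_k,A_k)=\begin{cases}(w^r/\lambda,\ \lambda\gamma)&\text{if $k$ is odd},\\
(\lambda w^r,\ \gamma/\lambda)&\text{if $k$ is even}.\end{cases}$$
In all four cases, $\lambda\gamma$ and $\gamma/\lambda$ are Laurent polynomials
in $w^2$ that are invariant under $w\mapsto1/w$. They are therefore polynomials
in $X$, and they are monic of degrees $\lceil r/2\rceil$ and $t$. Thus
\begin{equation}\label{mk}
m_k=\lceil kr/2\rceil,\qquad m_k+m_{k+1}=(k+1)r-t\qquad(k\ge0).
\end{equation}
Solving the recurrence for $Q_k$, we find
$$Q_{k-1}=\frac{w^{-kr}-v^kw^{kr}}{w^{-r}-vw^r}\cdot
\begin{cases}1&\text{if $k$ is odd},\\ \lambda&\text{if $k$ is even}.\end{cases}$$

Formula \eqref{shift} calls for the coefficients of these polynomials at
$X=0$. The last equation is an identity of rational functions of $w$, so we
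may substitute $w=\mathrm ie^{-\mathrm i\psi}$. Then $y=2\sin\psi$,
$\sigma=-2\mathrm i\cos\psi$ and $X=4\sin^2\psi$. Every even power series in
$\psi$ is a power series in $X$. In particular, this is true of
$$S_a=\frac{\sin a\psi}{\sin\psi}=a-\frac{a(a^2-1)}{24}X+\cdots,\qquad
K_a=\cos a\psi=1-\frac{a^2}{8}X+\cdots,$$
and each coefficient of these two series is a polynomial in $a$. The
substitution gives the following values of $Q_{k-1}$.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
F&k\text{ odd}&k\text{ even}\\ \hline
C^r,\ r\text{ even}&S_{kr}/S_r&(-1)^tS_{kr}/S_r\\
C^r,\ r\text{ odd}&(-1)^{(k-1)/2}K_{kr}/K_r&(-1)^{k/2+t+1}XS_{kr}/(2K_r)\\
B_r,\ r\text{ odd}&(-1)^{(k-1)/2}S_{kr}/S_r&(-1)^{k/2+t}\,2K_1S_{kr}/S_r\\
B_r,\ r\text{ even}&K_{kr}/K_r&(-1)^tK_1S_{kr}/K_r
\end{array}
\end{equation}

\section{Exact degrees and the tangent series}\label{secdeg}

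Define numbers $T_l$ and $Z_l$ by
$$\frac{\tan u}{u}=\sum_{l\ge0}T_lu^{2l},\qquad
u\cot u=1-\sum_{l\ge1}Z_lu^{2l},$$
with $T_l=0$ for $l<0$. The classical partial fraction expansions give
$$T_l=2\sum_{m\ge1}\bigl((m-\tfrac12)\pi\bigr)^{-2l-2}\quad(l\ge0),\qquad
Z_l=2\sum_{m\ge1}(m\pi)^{-2l}\quad(l\ge1).$$
Put
$$\Theta_{p,q}=\det(T_{p+l-i})_{0\le i,l<q}\quad(p,q\ge0),\qquad
\Omega_{p,q}=\det(Z_{p+l-i})_{0\le i,l<q}\quad(p\ge q\ge0).$$

\begin{lemma}\label{lemnonzero}
None of the numbers $\Theta_{p,q}$ and $\Omega_{p,q}$ is zero.
\end{lemma}

\begin{proof}
The sequences $(T_l)_{l\ge0}$ and $(Z_l)_{l\ge1}$ are the moments of positive
measures with infinite support in $(0,\infty)$. Hence the Hankel matrices
$(T_{e+i+l})$ for $e\ge0$, and $(Z_{e+i+l})$ for $e\ge1$, are positive
definite. Reversing the rows of our determinants gives such matrices with
$e=p-q+1$. This covers $\Omega_{p,q}$, and also $\Theta_{p,q}$ when $p\ge q$.

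For $p<q$, let $U=\cos\sqrt X$ and $V=\sin\sqrt X/\sqrt X$. By \eqref{rule4}
and \eqref{rule1},
\[
\Theta_{p,q}=[U,V]_{p,q}=(-1)^{pq}[V,U]_{q,p}=(-1)^{pq+p}\,\Omega_{q,p}\ne0.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lemdegree}
Fix $p,q\ge0$, a real number $\delta\ne0$, and a power series $E$ with
$E(0)=1$.
\begin{enumerate}
\item[(i)] $[K_a,ES_{a+\delta}]_{p,q}$ is a polynomial in $a$ of degree
$q(2p+1)$, with leading coefficient $4^{-pq}\Theta_{p,q}$.
\item[(ii)] $[S_a,ES_{a+\delta}]_{p,q}$ is a polynomial in $a$ of degree
$2pq+\max(p,q)$. If $p\ge q$, its leading coefficient is
$4^{-pq}(-\delta)^q\,\Omega_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both determinants have entries that are polynomials in $a$, so it suffices to
find their growth as $a\to+\infty$. Substitute $X=4Y/a^2$. By \eqref{rule2},
a bracket computed in $X$ is $(a^2/4)^{pq}$ times the same bracket computed in
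$Y$. We have $\sin\psi=\sqrt Y/a$, so
$$a\psi=\sqrt Y\,\bigl(1+O(a^{-2})\bigr),\qquad E=1+O(a^{-2}).$$
Here and below, estimates and limits refer to each coefficient of a power
series in $Y$.

For (i), we have $K_a\to\cos\sqrt Y$ and
$a^{-1}ES_{a+\delta}\to\sin\sqrt Y/\sqrt Y$. Therefore
$$[K_a,ES_{a+\delta}]_{p,q}=(a^2/4)^{pq}\,a^q\,\bigl(\Theta_{p,q}+o(1)\bigr).$$

In (ii) the two series have the same limit after scaling, and we need the next
term. By \eqref{rule1} we may assume that $p\ge q$, at the cost of replacing
$(a,\delta,E)$ by $(a+\delta,-\delta,1/E)$. The addition formula gives
$$\frac{ES_{a+\delta}}{S_a}=E\,(\cos\delta\psi+\sin\delta\psi\,\cot a\psi)
=1+\frac\delta a\sqrt Y\cot\sqrt Y+O(a^{-2}).$$
For $l\ge1$, the coefficient of $Y^l$ is thus $-\delta Z_l/a+O(a^{-2})$. Since
$p\ge q$, only these coefficients occur in \eqref{rule4}. As $S_a$ has
constant term $a$, we obtain
$$[S_a,ES_{a+\delta}]_{p,q}
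=(a^2/4)^{pq}\,a^{p+q}\,(-\delta/a)^q\,\bigl(\Omega_{p,q}+o(1)\bigr).$$
In both cases Lemma \ref{lemnonzero} completes the proof.
\end{proof}

The unshifted determinants have $b=\nu$. By \eqref{mk}, condition
\eqref{window} holds in each of the following two cases, which together cover
all $n\ge1$:
\begin{equation}\label{cases}
\begin{array}{llll}
n=rN+j,&1\le j\le t:&k=2N+1,&(p,q)=(\nu+1-j,\ j-1);\\[2pt]
n=rN+1-j,&1\le j\le\nu+1:&k=2N,&(p,q)=(j-1,\ \nu+1-j).
\end{array}
\end{equation}
In the next two proofs $v=1$, congruences are modulo $2$, and
$$\kappa_j=(-1)^{t(j-1)+\binom j2}.$$

\begin{proof}[Proof of Proposition \ref{propodd}]
Here $b=t$. Define
\begin{equation}\label{Podd}
P_j(N)=\kappa_j\,2^{1-j}\,[K_{(2N+1)r},S_{(2N+2)r}]_{t-j,\,j-1}.
\end{equation}
By Lemma \ref{lemdegree}(i), this is a polynomial of degree $(j-1)(r-2j)$.
The degrees $d_k$ alternate between $t+1$ and $t$, and
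$\binom{t+1}2+\binom t2=t^2$. Hence
$$\eta_{2N}=(-1)^{tN},\qquad\eta_{2N+1}=(-1)^{tN+\binom{t+1}2}.$$

In the first case of \eqref{cases}, the table \eqref{table} and the rules
\eqref{rule1} and \eqref{rule3} give
$$[Q_{2N},Q_{2N+1}]_{p,q}
=(-1)^{tN+tq}\,2^{-q}\,[K_{(2N+1)r},S_{(2N+2)r}]_{p-1,q}.$$
Since $q=j-1$ and $p+q=t$, the total exponent of $-1$ in \eqref{shift} is
\begin{align*}
t(rN+j)+\tbinom p2+tN+\tbinom{t+1}2+tN+tq
&\equiv tN+\tbinom t2+\tbinom p2\\
&\equiv tN+t(j-1)+\tbinom j2 .
\end{align*}
This proves the first formula.

In the second case of \eqref{cases}, with $j\le t$, the same rules give
$$[Q_{2N-1},Q_{2N}]_{p,q}
=(-1)^{tN+(t+1)p+pq}\,2^{-p}\,[K_{(2N+1)r},S_{2Nr}]_{q-1,p}.$$
The number $(t+1)p+pq=p(2t+1-p)$ is even. So \eqref{shift} becomes
$$H_{rN+1-j}(C^r)=(-1)^{tN+t(j-1)+\binom{j-1}2}\,2^{1-j}\,
[K_{(2N+1)r},S_{2Nr}]_{t-j,\,j-1}.$$
This equals $(-1)^{tN}P_j(-N-1)$, because $K_{-a}=K_a$ and $S_{-a}=-S_a$.

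Finally, if $j=t+1$ in the second case, then $(p,q)=(t,0)$. Since $X$ divides
$Q_{2N-1}$, the first column of the bracket vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propeven}]
Here $b=t-1$ and $\eta_k=(-1)^{k\binom t2}$. For $n=tN+j$ with $1\le j\le t$,
condition \eqref{window} holds with $k=N+1$, and $(p,q)=(t-j,j-1)$. Define
\begin{equation}\label{Peven}
P_j(N)=\kappa_j\,r^{1-t}\,[S_{(N+1)r},S_{(N+2)r}]_{t-j,\,j-1}.
\end{equation}
By \eqref{table} we have $Q_N=(-1)^{tN}S_{(N+1)r}/S_r$. Since $t(p+q)$ is even
and $S_r$ has constant term $r$,
$$[Q_N,Q_{N+1}]_{p,q}=(-1)^{tq}\,r^{1-t}\,[S_{(N+1)r},S_{(N+2)r}]_{p,q}.$$
The total exponent of $-1$ in \eqref{shift} is
$$(tN+j)(t-1)+\tbinom{t-j}2+(N+1)\tbinom t2+t(j-1)
\equiv N\tbinom t2+t(j-1)+\tbinom j2,$$
which proves the formula. By Lemma \ref{lemdegree}(ii), the degree of $P_j$ is
$$2(j-1)(t-j)+\max(j-1,\,t-j).$$
This is invariant under $j\mapsto t+1-j$, and it equals $(2j-1)(t-j)$ when
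$j\le(t+1)/2$.
\end{proof}

\section{The polynomial characterization for shifted determinants}

Neither Lemma \ref{lemshift} nor Lemma \ref{lemdegree} requires $b=\nu$. Fix
any integer $s\ge-\nu$. For $n\ge1$ put
$$b=s+\nu,\qquad k=\Bigl\lfloor\frac{2n+b+t}{r}\Bigr\rfloor,\qquad
p=\Bigl\lceil\frac{kr}2\Bigr\rceil-n,\qquad q=b-p .$$
Replacing $n$ by $n+r$ increases $k$ by $2$ and leaves $p$ and $q$ unchanged.
Let $(\alpha,\beta)=(p,q)$ if $k$ is odd, and $(\alpha,\beta)=(q,p)$ if $k$ is
even. This pair depends only on the class of $n$ modulo $r$.

\begin{proposition}\label{propshift}
Let $r\ge2$, $s\ge-\nu$ and $n\ge1$, and let $F$ be $C^r$ or $B_r$. We have
$H^s_{rN+n}(F)=0$ for all $N\ge0$ in the following two cases:
\begin{enumerate}
\item[(i)] $\alpha<0$ or $\beta<0$;
\item[(ii)] $F=C^r$, $r$ is odd, and $\alpha=0<\beta$.
\end{enumerate}
In every other case, $\varepsilon^NH^s_{rN+n}(F)$ is a nonzero polynomial in
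$N\ge0$, with the sign $\varepsilon$ and the exact degree given below.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l}
F&\varepsilon&\text{degree}\\ \hline
C^r,\ r\text{ even}&1&2\alpha\beta+\max(\alpha,\beta)\\
C^r,\ r\text{ odd}&(-1)^t&\beta(2\alpha-1)\\
B_r,\ r\text{ odd}&1&2\alpha\beta+\max(\alpha,\beta)\\
B_r,\ r\text{ even}&(-1)^t&\beta(2\alpha+1)
\end{array}$$
\end{proposition}

\begin{proof}
By \eqref{mk}, our choice of $k$ satisfies \eqref{window}. So Lemma
\ref{lemshift} applies, and it settles case (i). Assume that $p,q\ge0$.

We first follow the signs in \eqref{shift} when $n$ increases by $r$. The
factor $(-1)^{nb}$ is multiplied by $(-1)^{rb}$. The explicit signs in
\eqref{table} are multiplied by $(-1)^r$ in each of the $b$ rows of the
bracket, and these two changes cancel. The factor
$(-1)^{\binom p2}v^{(k-1)p}$ does not change. What remains is
$$\eta_{k+2}/\eta_k=(-1)^{\binom{d_1}2+\binom{d_2}2}v^{d_2}
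=\bigl((-1)^rv\bigr)^t=\varepsilon .$$

Next, let $a$ be the one of the two numbers $(k+2N)r$ and $(k+2N+1)r$ that is
an odd multiple of $r$, and let $a+\delta$ be the other. Then $a$ is a linear
function of $N$, and $\delta=\pm r$ does not depend on $N$. By \eqref{table}
and \eqref{rule1}, $\varepsilon^NH^s_{rN+n}(F)$ is a nonzero constant times
$$[S_a,S_{a+\delta}]_{\alpha,\beta},\quad
[K_a,XS_{a+\delta}]_{\alpha,\beta},\quad
[S_a,K_1S_{a+\delta}]_{\alpha,\beta},\quad
[K_a,K_1S_{a+\delta}]_{\alpha,\beta},$$
respectively, in the four rows of the table. By \eqref{rule3}, the second
bracket vanishes in case (ii) and equals
$[K_a,S_{a+\delta}]_{\alpha-1,\beta}$ when $\alpha\ge1$. It equals $1$ when
$\alpha=\beta=0$. Lemma \ref{lemdegree}, with $E=1$ or $E=K_1$, now gives all
the degrees.
\end{proof}

\medskip

{\bf Example 1:} {\sc Proof of Proposition \ref{propbinom}.}
Take $s=0$. Then $k=\lceil2n/r\rceil$, which is the choice made in
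\eqref{cases}. Both cases there have $(\alpha,\beta)=(\nu+1-j,\,j-1)$.
Substituting this into the last two rows of Proposition \ref{propshift} gives
the stated degrees. When $r$ is odd and $j=t+1$, the classes of $j$ and $1-j$
modulo $r$ coincide, and the second case of \eqref{cases} covers both.

\medskip

{\bf Example 2:} {\sc Cigler's closed forms.}
The identities conjectured in \cite{Cigler18}, which Wang and Xin confirmed in
the range of their computations, concern the classes in which one index of the
bracket is $0$ or $1$. For $r=2t+1$, formula \eqref{Podd} with $j=1$ and $j=t$
gives
\begin{gather*}
H_{rN}(C^r)=H_{rN+1}(C^r)=(-1)^{tN},\\
H_{rN+t}(C^r)=-H_{rN+t+2}(C^r)=(-1)^{tN+\binom t2}\bigl(r(N+1)\bigr)^{t-1}.
\end{gather*}
For $r=2t$, formula \eqref{Peven} with $j=1$ and $j=t$ gives
$$H_{tN}(C^r)=H_{tN+1}(C^r)=(-1)^{N\binom t2}(N+1)^{t-1}.$$

Now let $r\ge4$ and $N\ge1$. Put $n=rN$ if $r$ is odd, and $n=tN$ if $r$ is
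even. We claim that
\begin{equation}\label{three}
H_{n-1}(C^r)+H_{n+2}(C^r)=-\frac{r(r-3)}2\,H_n(C^r).
\end{equation}
Apply \eqref{rule4} to the two terms on the left, using also \eqref{rule1} for
$H_{n-1}$ when $r$ is even. Their sum is $(-1)^{t+1}H_n(C^r)$ times the
coefficient of $X^{t-2}$ in
\begin{align*}
\frac{S_{a+r}-S_{a-r}}{2K_a}&=S_r,&a&=(2N+1)r&&\text{if $r$ is odd},\\
\frac{S_{a+r}+S_{a-r}}{S_a}&=2K_r,&a&=(N+1)r&&\text{if $r$ is even}.
\end{align*}
These series equal $(-1)^t(w^r+w^{-r})/y$ and $(-1)^t(w^r+w^{-r})$,
respectively. Since
$$w^r+w^{-r}=y^r-ry^{r-2}+\tfrac12r(r-3)y^{r-4}-\cdots,$$
equation \eqref{three} follows.

\medskip

{\bf Example 3:} {\sc Leading coefficients.}
Let $d$ be the degree of $P_j$. By Lemma \ref{lemdegree}, the leading term of
$P_j(N)$ is
$$\begin{cases}
\kappa_j\,\Theta_{t-j,\,j-1}\,(rN)^d&\text{if $r$ is odd},\\[2pt]
\kappa_j\,(-1)^{j-1}\,4^{-(j-1)(t-j)}\,r^{j-t}\,\Omega_{t-j,\,j-1}\,(rN)^d
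&\text{if $r$ is even and $j\le(t+1)/2$}.
\end{cases}$$
In particular, for odd $r\ge5$ the leading term of $P_2(N)$ is
$(-1)^{t+1}T_{t-2}(rN)^{r-4}$. The first cubic polynomials come from brackets
of order two:
\begin{align*}
H_{3N+2}(C^6)&=(-1)^{N+1}\,\tfrac32\,(N+1)(N+2)(2N+3),\\
H_{7N+2}(C^7)&=(-1)^N\,\tfrac76\,(N+1)(98N^2+49N-12).
\end{align*}
The second formula accounts for the entries $-14$ and $-315$ in the
introduction, and its reflection $N\mapsto-N-1$ accounts for $329$.

\medskip

{\bf Example 4:} {\sc Powers of the Motzkin series.}
Let $M=1+xM+x^2M^2$. Wang and Zhang \cite{WZ} computed $H_n(M^r)$ for $r\le27$
and again found polynomials on residue classes. This too persists for all $r$.
With $z=xM$ we have $X=z^{-1}+1+z$, and \eqref{cf} holds with $v=1$,
$g_k=z^r$ and $A_k=z^{-r}+z^r$. The determinant $H_n(M^r)$ corresponds to
$b=r-1$. Putting $z=e^{\mathrm i(2\pi/3+\psi)}$, we get
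$$X=-\sqrt3\,\psi+\cdots,\qquad
Q_{k-1}=\frac{\sin(2\pi kr/3+kr\psi)}{\sin(2\pi r/3+r\psi)}.$$
For $k$ in a fixed class modulo $3$, each coefficient of $Q_{k-1}$ is
therefore a polynomial in $k$. Increasing $n$ by $3r$ and $k$ by $3$ preserves
\eqref{window}, the pair $(p,q)$, and the sign $(-1)^{nb}$. So Lemma
\ref{lemshift} shows that
$$(-1)^{N\binom r2}H_{3rN+j}(M^r)$$
is a polynomial in $N\ge0$ for every $j\ge1$. Lemma \ref{lemdegree} does not
apply here, and we have not determined the exact degrees of these polynomials.

\end{document}
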